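\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\g}{\mathfrak g}
\newcommand{\sV}{{\tt V}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KMS}{\mathrm{KMS}}

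\title[Optimal duality theorems for holomorphic extensions]{Optimal duality theorems for holomorphic extensions of one-parameter operator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{analytic extension, one-parameter group, double exponential growth, Gevrey vector, KMS condition, standard subspace}
\subjclass[2020]{Primary 47D06; Secondary 22E45, 46A20}

\begin{document}

\begin{abstract}
The Duality Theorem of Belti\c t\u a and Neeb states that holomorphic extension of a one-parameter group commutes with passage to the antidual. It assumes exponential growth and a convex compactness property of the space. In the first part we remove the second assumption and find the optimal form of the first: the theorem holds for all groups with a given growth bound $M$ if and only if $M$ is at most doubly exponential. In the second part we treat analytic and Gevrey vectors of unitary Lie group representations, where no such bound need exist. For each representation we determine exactly the complex times at which duality holds, and the Gevrey orders for which the KMS condition defines a closed subspace.
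\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A one-parameter group $(U_t)_{t\in\R}$ on a complex locally convex space $\cY$ gives rise to unbounded operators $U_z$, $z\in\C$, by continuation of orbit maps to horizontal strips. The same construction applies to the group $V_t:=U_t^\sharp$ on the antidual $\cY^\sharp$. Our subject is the identity
\begin{equation}\label{eq:dual}
U_z^\sharp=V_{\bar z}.
\end{equation}
It produces a holomorphic extension from a weak relation between two prospective boundary values. In particular, it shows that Kubo--Martin--Schwinger (KMS) conditions define closed subspaces.

For dual pairs of Banach spaces, the closedness of $U_z$ and the identity \eqref{eq:dual} go back to Cior\u anescu and Zsid\'o (\cite{CZ76,Zs77}). Belti\c t\u a and Neeb extended both to sequentially complete locally convex spaces (\cite[Thms.~4.6, 4.11]{BN23}) under two hypotheses: $U$ has exponential growth, and the evaluation map $\gamma_c\colon\cY\to(\cY^\sharp_c)^\sharp$ is surjective. This covers the smooth vectors of a unitary representation and leads to their results on KMS distribution vectors. They also showed that their methods fail for analytic vectors. For those, the KMS subspace of the antidual was shown to be closed for the group $\R$ in \cite[Thm.~2.16]{FNO23}.

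The first part of this paper, Sections~\ref{S2}--\ref{S4}, determines how far the two hypotheses can be relaxed. Let $M\colon[0,\infty)\to[1,\infty)$ be nondecreasing. We say that $U$ has \emph{growth $M$} if its orbit maps are continuous and, for every continuous seminorm $p$, there is a continuous seminorm $q$ with
\begin{equation}\label{eq:growth}
p(U_ty)\le M(|t|)\,q(y)\qquad\text{for } t\in\R,\ y\in\cY.
\end{equation}
We call $M$ \emph{doubly exponential} if $M(t)=O(\exp(e^{\alpha t}))$ for some $\alpha>0$. There is a complete dichotomy:
\begin{itemize}
\item If $M$ is doubly exponential, then on every sequentially complete space all $U_z$ are closed and densely defined and satisfy \eqref{eq:dual} (Theorem~\ref{thm:dual}). Nothing is required of $\gamma_c$, and $z$ is not restricted in terms of $\alpha$.
\item For every other $M$ there is a group of growth $M$ on a Fr\'echet space, with dense entire vectors, for which closedness and \eqref{eq:dual} both fail at every non-real $z$ (Theorem~\ref{thm:counter}).
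\end{itemize}

The second part, Sections~\ref{S5}--\ref{S7}, concerns groups that need not satisfy any estimate of the form \eqref{eq:growth}. In Section~\ref{S5} we consider a unitary group that preserves the analytic vectors of a selfadjoint operator. Invariance alone implies that all $U_z$ are closed and that \eqref{eq:dual} holds on a strip (Theorem~\ref{thm:scale}). In Sections~\ref{S6} and~\ref{S7} we apply this to a unitary representation $(U,\cH)$ of a Lie group with discrete kernel. Here $U_t=U(\exp th)$, and $\cY$ is the space of Gevrey vectors of order $\sigma\ge1$; for $\sigma=1$ these are the analytic vectors $\cH^\omega$. Put
\[
\rho(h):=\max\{|\Re\nu|:\nu\in\operatorname{Spec}(\ad h)\},
\]
and let $\sV$ be the standard subspace defined by $U_t$ and a compatible conjugation. For every such representation we prove:
\begin{itemize}
\item $U_z$ is densely defined and satisfies \eqref{eq:dual} if and only if $|\Im z|\,\rho(h)<\pi\sigma$ (Theorem~\ref{thm:gevrey});
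\item $\sV$ is weak-$*$ dense in $\cY^\sharp_\KMS$. The latter is weak-$*$ closed if and only if $\sigma>\rho(h)$, and then $\cY^\sharp_\KMS\cap\cH=\sV$ (Theorem~\ref{thm:kms}).
\end{itemize}
For a non-central Euler element we have $\rho(h)=1$. So the three main results of \cite[\S6]{BN23} extend to Gevrey ultradistribution vectors of every order $\sigma>1$, whereas closedness fails for hyperfunction vectors. We also solve \cite[Problem~7.13]{BN23} (Corollary~\ref{cor:problem}). We do not decide whether $\cY^\sharp_\KMS\cap\cH=\sV$ holds when $\sigma\le\rho(h)$.

Several ingredients come from earlier work. The duality argument of Section~\ref{S3}, which damps the orbits and applies the maximum principle, follows \cite{BN23}. We replace the Gaussian used there by the classical Phragm\'en--Lindel\"of function $\exp(-\cosh\kappa z)$. Gimperlein and Kr\"otz recently used the same function to factorize analytic vectors of representations of double exponential growth (\cite{GK26}). The possible decay of holomorphic functions on strips is studied in \cite{DV16}. Lemma~\ref{lem:gevrey} is a quantitative form of results of Nelson, Goodman and Wallach (\cite{Nel59,Go69,GW80}). For $\sigma=1$, the critical width occurs for the affine group in \cite[\S7]{BN23} and for semisimple groups in \cite{KSt04}.

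\section{Holomorphic extensions and their antiduals}\label{S2}

In this section we fix notation, mostly that of \cite{BN23}. All locally convex spaces are complex and Hausdorff. The space $\cY^\sharp$ of continuous antilinear functionals carries the weak-$*$ topology, and $\la y,\eta\ra:=\eta(y)$. With the topology of compact convergence it is denoted $\cY^\sharp_c$. The two topologies agree on equicontinuous sets.

For real $b\ne0$, let $\cS_b$ be the \emph{closed} strip between $\R$ and $\R+ib$. We write $\cO_\partial(\cS_b,\cY)$ for the continuous maps $\cS_b\to\cY$ that are weakly holomorphic in the interior.

\begin{defn}
(a) Let $(U_t)$ be a one-parameter group of continuous operators on $\cY$, and let $b=\Im z\ne0$. Then $\cD(U_z)$ consists of those $y$ whose orbit map extends to some $F\in\cO_\partial(\cS_b,\cY)$, and $U_zy:=F(z)$. The group $V_t=U_t^\sharp$ likewise defines operators $V_z$ on $\cY^\sharp$ and $V^c_z\subseteq V_z$ on $\cY^\sharp_c$.

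(b) If $U_z$ is densely defined, then $U_z^\sharp\eta=\zeta$ means that $\la U_zy,\eta\ra=\la y,\zeta\ra$ for all $y\in\cD(U_z)$. We say that \emph{duality holds at $z$} if $U_z$ is densely defined and $U_z^\sharp=V_{\bar z}=V^c_{\bar z}$.
\end{defn}

Uniqueness of holomorphic extension gives $U_{t+z}=U_tU_z=U_zU_t$ for $t\in\R$, and
\begin{equation}\label{eq:easy}
\la U_zy,\eta\ra=\la y,V_{\bar z}\eta\ra\qquad\text{for } y\in\cD(U_z),\ \eta\in\cD(V_{\bar z})
\end{equation}
(cf.\ \cite[Lemmas~2.7, 4.2]{BN23}). Thus, for densely defined $U_z$, duality amounts to $U_z^\sharp\subseteq V^c_{\bar z}$. Our hypotheses will be invariant under $t\mapsto-t$, so in proofs we may take $z=ib$ with $b>0$.

\begin{rem}\label{rem:kms}
Let $J$ be a continuous antilinear operator on $\cY$ and $J^\sharp\eta:=\overline{\eta\circ J}$. If duality holds at $z$, then $\ker(V_{\bar z}-J^\sharp)$ is weak-$*$ closed. Indeed, it is then defined by the equations $\la U_zy,\eta\ra=\overline{\la Jy,\eta\ra}$, $y\in\cD(U_z)$.
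\end{rem}

We use two classical facts on a bounded function $f\in\cO_\partial(\cS_b,\C)$. Both follow by conformal mapping from the case of the disc (\cite[Ch.~17]{Ru87}).
\begin{enumerate}[(S1)]
\item $f(z)=\int_{\partial\cS_b}f\,d\omega_z$, where $\omega_z$ is harmonic measure. This is a probability measure, with a continuous density for interior $z$, and equal to $\delta_z$ for $z\in\partial\cS_b$. In particular $|f|\le\sup_{\partial\cS_b}|f|$.
\item If $\int_\R e^{-\pi|t/b|}\log|f(t)|\,dt=-\infty$, then $f=0$.
\end{enumerate}

\section{Duality for groups of double exponential growth}\label{S3}

We say that $U$ has \emph{double exponential growth} if it has growth $\exp(e^{\alpha t})$ for some $\alpha>0$. By (S2), such growth can be damped only on strips of width less than $\pi/\alpha$. The group law removes this restriction, as the proof of Lemma~\ref{lem:damp} shows.

\begin{ex}
Exponential growth in the sense of \cite[Def.~3.3]{BN23} is a special case, since $e^{Bt}=O(\exp(e^t))$ for every $B$. Now let $U$ act by translations on the Fr\'echet space of all $f\in C(\R)$ for which $p_k(f):=\sup_x e^{kx^2}|f(x)|$ is finite for every $k$. Then $p_k(U_tf)\le e^{2kt^2}p_{2k}(f)$ and $p_1(U_tf)\ge e^{t^2}|f(0)|$. This group has double exponential growth but not exponential growth.
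\end{ex}

\begin{lem}\label{lem:damp}
Let $U$ have double exponential growth. For $b>0$ put $\kappa:=\pi/(3b)$ and $\Phi(z):=\exp(-\cosh\kappa z)$. For every continuous seminorm $p$ and every $r\ge0$ there is a continuous seminorm $q$ with
\[
|\Phi(t+w)|\,p(U_ty)\le e^{-|t|}q(y)
\quad\text{for } t\in\R,\ y\in\cY,\ |\Re w|\le r,\ |\Im w|\le b.
\]
\end{lem}

\begin{proof}
Choose an integer $m>\alpha/\kappa$. Applying \eqref{eq:growth} $m$ times to $U_t=(U_{t/m})^m$, we find a continuous seminorm $q_0$ with
\[
p(U_ty)\le\exp\big(me^{\alpha|t|/m}\big)q_0(y).
\]
Since $\cos(\kappa\Im w)\ge\frac12$, we have $|\Phi(t+w)|\le\exp(-\frac14e^{\kappa(|t|-r)})$. As $\alpha/m<\kappa$, a multiple of $q_0$ has the required property.
\end{proof}

\begin{theorem}[Duality Theorem]\label{thm:dual}
Let $U$ have double exponential growth on the locally convex space $\cY$, and let $z\in\C$.
\begin{enumerate}[\rm(i)]
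\item If $U_z$ is densely defined, then duality holds at $z$.
\item If $\cY$ is sequentially complete, then $U_z$ is densely defined and closed. Thus $U_z^\sharp=V_{\bar z}$, and $V_{\bar z}^\sharp=U_z$ under the identification $(\cY^\sharp)^\sharp=\cY$.
\end{enumerate}
\end{theorem}

\begin{proof}
We consider $U_{ib}$, $b>0$, and put $\cD:=\cD(U_{ib})$. For $y\in\cD$, the set $\{U_{is}y:0\le s\le b\}$ is compact and $U_{t+is}y=U_tU_{is}y$. By Lemma~\ref{lem:damp}, the map $w\mapsto\Phi(w)U_wy$ is therefore bounded on $\cS_b$. So (S1) applies to its composition with any continuous linear functional.

(i) Let $U_{ib}^\sharp\eta=\zeta$. For $y\in\cD$ and $t\in\R$ we have
\[
\la U_{t+ib}y,\eta\ra=\la U_{ib}U_ty,\eta\ra=\la U_ty,\zeta\ra.
\]
By (S1) and Lemma~\ref{lem:damp} with $p=|\eta|+|\zeta|$, there is a continuous seminorm $q$ with
\begin{equation}\label{eq:bound}
|\la U_wy,\eta\ra|\le|\Phi(w)|^{-1}q(y)\qquad\text{for } w\in\cS_b,\ y\in\cD.
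\end{equation}
For $w\in\cS_{-b}$, the functional $y\mapsto\la U_{\bar w}y,\eta\ra$ on the dense subspace $\cD$ thus extends to some $G(w)\in\cY^\sharp$. We have $G(t)=V_t\eta$ for $t\in\R$ and $G(-ib)=\zeta$.

The function $\la y,G(\cdot)\ra$ lies in $\cO_\partial(\cS_{-b},\C)$ for $y\in\cD$. By \eqref{eq:bound} and locally uniform approximation, it does so for all $y\in\cY$. Also by \eqref{eq:bound}, $G$ maps compact sets to equicontinuous sets, so it is continuous into $\cY_c^\sharp$. Near an interior point, the difference quotients of $G$ are equicontinuous by Cauchy's estimates, and they converge pointwise on $\cY$. Hence they converge in $\cY^\sharp_c$. Thus $G\in\cO_\partial(\cS_{-b},\cY^\sharp_c)$ and $V^c_{-ib}\eta=\zeta$.

(ii) Sequential completeness ensures that a continuous function $\R\to\cY$ has an improper Riemann integral whenever all its continuous seminorms are integrable. For $y\in\cY$ and $n\ge1$ put
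\[
F_n(w):=c_n\int_\R\Phi(t-w)^nU_ty\,dt,\qquad c_n^{-1}:=\int_\R\Phi(t)^n\,dt.
\]
Here $|\Phi(t-w)|\le1$ for $w\in\cS_b$, and by Lemma~\ref{lem:damp} the integral converges locally uniformly on $\cS_b$. So $F_n\in\cO_\partial(\cS_b,\cY)$. Since $F_n(t)=U_tF_n(0)$ for real $t$, we get $F_n(0)\in\cD$. For $\delta>0$ and a continuous seminorm $p$,
\[
p(F_n(0)-y)\le\sup_{|t|\le\delta}p(U_ty-y)+c_n\Phi(\delta)^{n-1}\int_\R\Phi(t)\,p(U_ty-y)\,dt.
\]
The last term tends to $0$ because $c_n^{-1}\ge\delta\,\Phi(\delta/2)^n$. Hence $F_n(0)\to y$, and $\cD$ is dense.

Now let $(y_j)$ be a net in $\cD$ with $y_j\to y$ and $U_{ib}y_j\to y'$. Define a bounded continuous function $g\colon\partial\cS_b\to\cY$ by
\[
g(t):=\Phi(t)U_ty,\qquad g(t+ib):=\Phi(t+ib)U_ty'.
\]
Then $F(w):=\Phi(w)^{-1}\int g\,d\omega_w$ exists in $\cY$ for every $w\in\cS_b$. By (S1) and Lemma~\ref{lem:damp}, for each $p$ there is a $q$ with
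\[
|\Phi(w)|\,p\big(U_wy_j-F(w)\big)\le q(y_j-y)+q(U_{ib}y_j-y').
\]
Thus $U_wy_j\to F(w)$ locally uniformly, and $F\in\cO_\partial(\cS_b,\cY)$. As $F(t)=U_ty$ and $F(ib)=y'$, the operator $U_{ib}$ is closed. The last assertion follows from (i) and the Bipolar Theorem, applied to its graph.
\end{proof}

\section{Optimality of the growth condition}\label{S4}

We now show that Theorem~\ref{thm:dual} extends to no other growth function. The examples are rotation groups on a disjoint union of long circles. They are built from periodic functions that are large on the middle line of a strip, although they are bounded on most of its boundary.

\begin{lem}\label{lem:peak}
For $b>0$ there is a $C\ge1$ such that, for every sufficiently large $L$, some $L$-periodic $f\in\cO_\partial(\cS_b,\C)$ satisfies:
\begin{enumerate}[\rm(a)]
\item $|f(z)|\le\exp(e^{3\pi L/b})$ for $z\in\partial\cS_b$;
\item $|f(z)|\le C$ for $z\in\partial\cS_b$ with $\dist(\Re z,L\Z)\ge1$;
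\item $|f(x+ib/2)|\ge L$ for $x\in\R$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\kappa:=\pi/b$ and $c:=e^{-\kappa L}$. For large $L$ there is a $\beta\in(\kappa/2,\kappa)$ with $\cos(\beta b/2)=c$. The function $u(z):=1/\cosh(\beta(z-ib/2))$ is holomorphic near $\cS_b$ and decays exponentially there. Set
\[
g(z):=c^{-1}\sum_{j\in\Z}u(z+jL),\qquad f:=e^g.
\]
For $z\in\partial\cS_b$ and $x=\Re z$ we have
\[
c^{-1}\Re u(z)=\frac{\cosh\beta x}{\sinh^2\beta x+c^2}.
\]
This is at most $C_1e^{-\kappa|x|/2}$ for $|x|\ge1$, with $C_1$ depending only on $b$. It is at most $e^{2\kappa L}\cosh\kappa$ for $|x|\le1$. Summation over $j$ gives (a) and (b). On the middle line all terms are positive, and one of them has $|x+jL|\le L/2$. Hence $g\ge c^{-1}e^{-\kappa L/2}=e^{\kappa L/2}$ there, which gives (c).
\end{proof}

\begin{theorem}\label{thm:counter}
Let $M\colon[0,\infty)\to[1,\infty)$ be nondecreasing and not doubly exponential. Then there is a one-parameter group of growth $M$ on a Fr\'echet space, with dense entire vectors, such that for every $z\in\C\setminus\R$ the operator $U_z$ is not closed and $V_{\bar z}\subsetneq U_z^\sharp$.
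\end{theorem}

\begin{proof}
For $n\ge1$ choose $T_n\ge1$ with $M(T_n)\ge\exp(e^{4n^2T_n})$. For $k\ge1$ put
\[
M_n:=M(T_n),\qquad L_n:=4nT_n,\qquad r_{k,n}:=kT_n.
\]
Then
\begin{equation}\label{eq:param}
L_n\ge4n,\qquad 1\le r_{1,n}\le r_{2,n}\le\cdots,\qquad r_{k,n}\le L_n/4\ \text{ for } k\le n.
\end{equation}
Equip the circle $\R/L_n\Z$ with its invariant probability measure. On it, define $W_{k,n}(x):=M_n$ if $\dist(x,L_n\Z)\le r_{k,n}$, and $W_{k,n}(x):=1$ otherwise. Let $\cY$ be the Fr\'echet space of sequences $y=(y_n)$, $y_n\in L^2(\R/L_n\Z)$, with
\[
p_k(y)^2:=\sum_n\|W_{k,n}y_n\|_2^2<\infty\qquad\text{for all }k.
\]
Its antidual consists of the sequences $(\eta_n)$ with $\sum_n\|\eta_n/W_{k,n}\|_2^2<\infty$ for some $k$. Put $(U_ty)_n:=y_n(\cdot+t)$.

If $|t|\le r_{k+1,n}-r_{k,n}$, then $W_{k,n}(x-t)\le W_{k+1,n}(x)$. In all cases $W_{k,n}(x-t)\le M_nW_{k+1,n}(x)$. Therefore
\begin{equation}\label{eq:mu}
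p_k(U_ty)\le\sup\big(\{1\}\cup\{M_n:r_{k+1,n}-r_{k,n}<|t|\}\big)\,p_{k+1}(y),
\end{equation}
and the supremum is at most $M(|t|)$. Finite sequences of trigonometric polynomials are entire vectors and are dense. By \eqref{eq:mu}, all orbit maps are then continuous. So $U$ has growth $M$.

The reflection $x\mapsto-x$ intertwines $U_t$ with $U_{-t}$, so it suffices to consider $z=ib$, $b>0$. Since $\log M_n\ge e^{nL_n}$, we have
\begin{equation}\label{eq:large}
M_n\ge\exp(e^{3\pi L_n/b})\qquad\text{for all large }n.
\end{equation}
For large $n$ let $f_n$ be the function of Lemma~\ref{lem:peak} with period $L_n$. Put $f_n:=0$ for the finitely many other $n$.

\emph{$U_{ib}$ is not closed.} Let $y_n(w):=f_n(w+L_n/2)/(nM_n)$. If $n\ge k$ and $\dist(x,L_n\Z)\le r_{k,n}$, then $\dist(x+L_n/2,L_n\Z)\ge1$. By (a), (b) and \eqref{eq:large},
\[
W_{k,n}(x)\,|y_n(x+is)|\le C/n\qquad\text{for } x\in\R,\ s\in\{0,b\},\ n\ge k.
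\]
So $y:=(y_n)$ and $y':=(y_n(\cdot+ib))$ belong to $\cY$. The finite truncations of the pair $(y,y')$ lie in the graph of $U_{ib}$ and converge to $(y,y')$. If $y$ were in $\cD(U_{ib})$, then $U_{ib/2}y\in\cY$ would have the components $y_n(\cdot+ib/2)$. But (c) gives, for large $n$,
\[
\|W_{1,n}\,y_n(\cdot+ib/2)\|_2^2\ge\frac2{L_n}\Big(\frac{L_n}n\Big)^2\ge\frac8n,
\]
which is not summable.

\emph{Duality fails.} Let $\eta_n:=f_n/n$. By (a), (b) and \eqref{eq:large}, we have $|\eta_n(x+is)|\le CW_{1,n}(x)/n$ for $s\in\{0,b\}$. So $\eta:=(\eta_n)$ and $\zeta:=(\eta_n(\cdot+ib))$ belong to $\cY^\sharp$. Since $V_t$ is translation by $-t$, the finite truncations of $(\eta,\zeta)$ lie in the graph of $V_{-ib}$. Passing to the limit in \eqref{eq:easy} gives $U_{ib}^\sharp\eta=\zeta$.

If $\eta$ were in $\cD(V_{-ib})$, then $V_{-ib/2}\eta\in\cY^\sharp$ would have the components $\eta_n(\cdot+ib/2)$. By (c), these have modulus at least $4$ for large $n$. For each $k$ and $n\ge k$, however, $W_{k,n}=1$ on at least half of the circle. So this sequence is not in $\cY^\sharp$.
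\end{proof}

\begin{rem}
It is also essential in Theorem~\ref{thm:dual} that $\alpha$ does not depend on the seminorm $p$. Fix $b>0$ and use the same construction with
\[
L_n=8n,\qquad r_{k,n}=(2-1/k)n,\qquad M_n=\exp(e^{24\pi n/b}).
\]
Then \eqref{eq:mu} gives $p_k(U_ty)\le\exp(e^{\alpha_k|t|})p_{k+1}(y)$ with $\alpha_k=24\pi k(k+1)/b$. As \eqref{eq:param} and \eqref{eq:large} hold, closedness and duality fail at $ib$.
\end{rem}

\section{One-parameter groups on spaces of analytic vectors}\label{S5}

In this section the growth condition is replaced by the rate at which the group loses regularity in a scale of Hilbert spaces.

Let $B\ge0$ be a selfadjoint operator on a Hilbert space $\cH$. For $\lambda\in\R$ and $v\in\cH$ put $\|v\|_\lambda:=\|e^{\lambda B}v\|\in[0,\infty]$. This is a lower semicontinuous function of $v$. For $\lambda>0$ let $\cH_\lambda:=\cD(e^{\lambda B})$, and give
\[
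\cY:=\bigcup_{\lambda>0}\cH_\lambda
\]
the locally convex direct limit topology. The antidual of $\cH_\lambda$ is the completion $\cH_{-\lambda}$ of $(\cH,\|\cdot\|_{-\lambda})$. Hence $\cY^\sharp=\bigcap_{\lambda>0}\cH_{-\lambda}$ has a Fr\'echet topology, whose continuous linear functionals are the $\la y,\cdot\ra$, $y\in\cY$. By the Banach--Steinhaus Theorem, this topology is finer than that of $\cY^\sharp_c$.

Let $P_N$ be the spectral projection of $B$ for $[0,N]$. For $\lambda>0$ and $v\in\cH$,
\begin{gather}
\|(1-P_N)v\|\le e^{-\lambda N}\|v\|_\lambda,\qquad \|P_Nv\|\le e^{\lambda N}\|v\|_{-\lambda},\label{eq:P1}\\
\|v\|_\lambda\le\|v\|+\sum_{N\ge0}e^{\lambda(N+1)}\|(1-P_N)v\|,\label{eq:P2}\\
\|v\|_{-\lambda}\le\sum_{N\ge1}e^{-\lambda(N-1)}\|P_Nv\|.\label{eq:P3}
\end{gather}
Throughout this section, $U_t=e^{itA}$ is a strongly continuous unitary group with $U_t\cY\subseteq\cY$ for all $t\in\R$. We reserve $U_z$ for its holomorphic extension in $\cY$. Its holomorphic extension in $\cH$ is $e^{izA}$, and $e^{izA}v$ is bounded on $\cS_b$ for $v\in\cD(e^{-bA})$.

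\begin{lem}\label{lem:tame}
There are $\alpha\ge0$ and $K\ge1$ with the following property. For every $T>0$ and all sufficiently small $\lambda>0$ there is a $C$ such that
\begin{equation}\label{eq:tame}
\|U_tv\|_\lambda\le C\|v\|_{\tau\lambda}\qquad\text{for } |t|\le T,\ v\in\cH,\quad\text{where }\tau:=Ke^{\alpha T}.
\end{equation}
\end{lem}

\begin{proof}
For fixed $t$, the space $\cH_1$ is the union of the closed sets $\{v:\|U_tv\|_{1/n}\le n\}$. By Baire's Theorem, $U_t\colon\cH_1\to\cH_{1/n}$ is bounded for some $n$. Hence the closed sets
\[
E_n:=\{t\in\R:\|U_{\pm t}v\|_{1/n}\le n\|v\|_1\text{ for all }v\in\cH_1\}
\]
cover $\R$. So $E_n-E_n\supseteq[-\delta,\delta]$ for some $n$ and $\delta>0$. For $t\in E_n$, complex interpolation with $\|U_{\pm t}\|=1$ gives $\|U_{\pm t}v\|_{\lambda/n}\le n\|v\|_\lambda$ for $0<\lambda\le1$. Every $U_t$ with $|t|\le T$ is a product of $2\lceil T/\delta\rceil$ such operators. We may therefore take $K=n^2$ and $\alpha=2\delta^{-1}\log n$.
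\end{proof}

In particular each $U_t$ is continuous on $\cY$. We write $\alpha(U)$ for the infimum of all $\alpha$ for which the lemma holds with some $K$. Taking adjoints in \eqref{eq:tame} gives
\begin{equation}\label{eq:tame*}
\|U_t\xi\|_{-\tau\lambda}\le C\|\xi\|_{-\lambda}\qquad\text{for } |t|\le T,\ \xi\in\cH.
\end{equation}

Since $\tau$ depends on $T$, we work on rectangles, using the following form of the Two Constants Theorem.

\begin{lem}\label{lem:two}
Let $0<\kappa<\pi/b$, $T>0$, and $\varepsilon:=(\cos(\kappa b/2)\cosh\kappa T)^{-1}$. Let $f\in\cO_\partial(\cS_b,\cH)$ and $a,m\ge0$. Suppose that $\|f\|\le a$ on the horizontal sides of $[-T,T]+i[0,b]$, and $\|f\|\le ae^m$ on its vertical sides. Then $\|f(is)\|\le ae^{\varepsilon m}$ for $0\le s\le b$.
\end{lem}

\begin{proof}
The function $\exp(-\varepsilon m\cosh(\kappa(z-ib/2)))$ has modulus at most $1$ on the rectangle, at most $e^{-m}$ on its vertical sides, and at least $e^{-\varepsilon m}$ on $i[0,b]$. Apply the maximum principle to its product with $f$.
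\end{proof}

\begin{prop}[Maximum principle in $\cY^\sharp$]\label{prop:max}
Let $b>0$ and $b\,\alpha(U)<\pi$. For every sufficiently small $\lambda>0$ there are $\mu,C>0$ such that
\[
\sup_{0\le s\le b}\|e^{-sA}\xi\|_{-\lambda}\le C\big(\|\xi\|_{-\mu}+\|e^{-bA}\xi\|_{-\mu}\big)\qquad\text{for }\xi\in\cD(e^{-bA}).
\]
\end{prop}

\begin{proof}
Choose $\alpha,K$ as in Lemma~\ref{lem:tame} and $\kappa$ such that $\alpha<\kappa<\pi/b$. Fix $T$ so large that $\varepsilon\tau\le\frac14$, where $\varepsilon$ is as in Lemma~\ref{lem:two} and $\tau=Ke^{\alpha T}$. In particular $\varepsilon\le\frac14$. For small $\lambda$ and $\xi\ne0$ put $\mu:=\lambda/(4\tau)$, $F(z):=e^{izA}\xi$, and
\[
X:=\sup_{0\le s\le b}\|F(is)\|_{-\lambda}<\infty,\qquad Y:=\|F(0)\|_{-\mu}+\|F(ib)\|_{-\mu}>0.
\]
We may assume $X\ge Y$. By \eqref{eq:P1} and \eqref{eq:tame*}, there is a $C_1$, independent of $N$ and $\xi$, with
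\begin{align*}
\|P_NF\|&\le e^{\lambda N/4}\|F\|_{-\tau\mu}\le C_1e^{\lambda N/4}Y&&\text{on the horizontal sides},\\
\|P_NF\|&\le e^{\tau\lambda N}\|F\|_{-\tau\lambda}\le C_1e^{\tau\lambda N}X&&\text{on the vertical sides}.
\end{align*}
Lemma~\ref{lem:two}, with $a=C_1e^{\lambda N/4}Y$ and $e^m=e^{\tau\lambda N}X/Y$, yields
\[
\|P_NF(is)\|\le C_1e^{\lambda N/2}\,Y^{1-\varepsilon}X^\varepsilon.
\]
Summing as in \eqref{eq:P3}, we obtain $X\le C_2Y^{1-\varepsilon}X^\varepsilon$. As $X$ is finite, it follows that $X\le C_2^{1/(1-\varepsilon)}Y$.
\end{proof}

\begin{theorem}\label{thm:scale}
Let $z\in\C$.
\begin{enumerate}[\rm(i)]
\item The graph of $U_z$ is the intersection of the graph of $e^{izA}$ with $\cY\times\cY$. In particular, $U_z$ is closed.
\item If $|\Im z|\,\alpha(U)<\pi$, then duality holds at $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $\cY\to\cH$ is continuous, $U_{ib}\subseteq e^{-bA}$. Conversely, let $v\in\cY\cap\cD(e^{-bA})$ with $e^{-bA}v\in\cY$, and put $F(w):=e^{iwA}v$. Choose $\kappa$ and $T$ in Lemma~\ref{lem:two} with $\varepsilon\le\frac12$. By \eqref{eq:tame} and \eqref{eq:P1}, there are $\lambda,C>0$ with $\|(1-P_N)F\|\le Ce^{-\lambda N}$ on the horizontal sides, for all $N$. We may also assume $\|F\|\le C$ on $\cS_b$. Hence
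\[
\|(1-P_N)F(is)\|\le Ce^{-\lambda N/2}\qquad\text{for }0\le s\le b.
\]
By \eqref{eq:P2}, $F(i[0,b])$ is bounded in $\cH_{\lambda/3}$. By \eqref{eq:tame}, $F$ then maps each compact subset of $\cS_b$ to a bounded subset of some $\cH_\mu$. On this subset $P_NF\to F$ uniformly in $\cH_{\mu/2}$, and hence in $\cY$. As $P_NF\in\cO_\partial(\cS_b,\cY)$, we get $F\in\cO_\partial(\cS_b,\cY)$.

(ii) Let $\eta,\zeta\in\cY^\sharp$ satisfy $\la U_{ib}y,\eta\ra=\la y,\zeta\ra$ for all $y\in\cD(U_{ib})$. Every continuous linear functional on the Fr\'echet space $\cY^\sharp\times\cY^\sharp$ has the form
\[
(\eta',\zeta')\mapsto\la y',\eta'\ra-\la y,\zeta'\ra\qquad\text{with } y,y'\in\cY.
\]
If it vanishes on the graph of the selfadjoint operator $e^{-bA}$, then $y'=e^{-bA}y$. By (i), $y'=U_{ib}y$, so the functional vanishes at $(\eta,\zeta)$. The Hahn--Banach Theorem thus provides $\xi_n\in\cD(e^{-bA})$ with $\xi_n\to\eta$ and $e^{-bA}\xi_n\to\zeta$ in the Fr\'echet topology.

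By Proposition~\ref{prop:max} and \eqref{eq:tame*}, the maps $w\mapsto e^{iwA}\xi_n$ form a locally uniform Cauchy sequence on $\cS_b$ for this topology. Their limit $F$ belongs to $\cO_\partial(\cS_b,\cY^\sharp_c)$. It satisfies $F(t)=V_{-t}\eta$ for $t\in\R$ and $F(ib)=\zeta$. Therefore $V^c_{-ib}\eta=\zeta$.

Taking $\eta=0$, we see that every $\zeta$ annihilating $\cD(U_{ib})$ is zero. So $U_{ib}$ is densely defined, and we have shown that $U_{ib}^\sharp\subseteq V^c_{-ib}$.
\end{proof}

\section{Gevrey vectors of unitary representations}\label{S6}

We now apply Theorem~\ref{thm:scale} to Lie groups, where its range turns out to be exact. Let $(U,\cH)$ be a continuous unitary representation of a finite-dimensional Lie group $G$ with Lie algebra $\g\ne\{0\}$. We assume that $dU$ is injective, as we may after factoring out $\ker U$. For $x\in\g$, let $\partial U(x)$ be the skew-adjoint generator of $U(\exp tx)$. Fix $h\in\g$ and put $U_t:=U(\exp th)=e^{itA}$.

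Choose an orthonormal basis $x_1,\dots,x_d$ for some scalar product on $\g$, and put $X_j:=dU(x_j)$. For a smooth vector $v\in\cH^\infty$ let
\[
D^kv:=(X_{i_1}\cdots X_{i_k}v)_{i_1,\dots,i_k}\in\cH\otimes(\C^d)^{\otimes k}.
\]
Fix $\sigma\ge1$ and, with $0^0=1$, put
\[
|v|_R:=\sup_{k\ge0}\frac{\|D^kv\|}{R^kk^{\sigma k}}.
\]
The space $\cY$ of \emph{Gevrey vectors of order $\sigma$} is the direct limit, for $R\to\infty$, of the Banach spaces $\{v\in\cH^\infty:|v|_R<\infty\}$. For $\sigma=1$ it is $\cH^\omega$ (\cite{Nel59}). Its topology is then the one used in \cite{BN23,FNO23}, by the Closed Graph Theorem for LF spaces.

By \cite{Nel59}, the operator $-\sum_jX_j^2$ has a selfadjoint closure $L\ge0$, and $\cH^\infty=\bigcap_n\cD(L^n)$. We use the notation of Section~\ref{S5} for $B:=L^{1/(2\sigma)}$.

\begin{lem}\label{lem:tail}
Let $Q\ge0$ be a selfadjoint operator such that $Q^2$ extends an operator $\sum_{i,j}c_{ij}X_iX_j$ on $\cH^\infty$. Then there is a $c>0$ such that
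\[
\|1_{[N^\sigma,\infty)}(Q)v\|\le\exp\big(2-cR^{-1/\sigma}N\big)\,|v|_R\qquad\text{for } N,R>0,\ v\in\cH^\infty.
\]
\end{lem}

\begin{proof}
By the Cauchy--Schwarz inequality, $\|Q^{2n}v\|\le c_0^{2n}\|D^{2n}v\|$ for some $c_0>0$ and all $n$. So the left side is at most $(c_0R(2n/N)^\sigma)^{2n}|v|_R$. Let $2n$ be the largest even integer not exceeding $(ec_0R)^{-1/\sigma}N$. Then this is at most $e^{-2n}|v|_R$, and $c=(ec_0)^{-1/\sigma}$ works.
\end{proof}

\begin{lem}\label{lem:gevrey}
We have $\cY=\bigcup_{\lambda>0}\cH_\lambda$ as locally convex spaces. This space is invariant under $(U_t)$, and $\alpha(U)\le\rho(h)/\sigma$.
\end{lem}

\begin{proof}
The constants $c_1,c_2,\dots$ below depend only on the basis and on $\sigma$. The commutation relations give $D^kX_jv=(X_j-a_j)D^kv$, where $a_j$ acts on the factor $(\C^d)^{\otimes k}$ and $\|a_j\|\le k\|\ad x_j\|$. With $u:=D^kv$ we thus have $D^kLv=-\sum_j(X_j-a_j)^2u$, and hence
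\begin{align*}
\Re\la u,D^kLv\ra&=\sum_j\big(\|X_ju\|^2+2\Re\la u,a_jX_ju\ra-\Re\la u,a_j^2u\ra\big)\\
&\ge\tfrac12\|D^{k+1}v\|^2-c_1k^2\|u\|^2.
\end{align*}
The subspace $P_N\cH\subseteq\cH^\infty$ is invariant under $L$, and $\|LP_N\|\le N^{2\sigma}$. Therefore
\[
\|D^{k+1}P_N\|^2\le2(N^{2\sigma}+c_1k^2)\|D^kP_N\|^2,
\]
and by induction $\|D^kP_N\|\le c_2^k(N+k)^{\sigma k}$.

Let $0<\lambda\le1$. Maximizing $x^{\sigma k}e^{-\lambda x/2}$ over $x\ge0$ shows that $(N+k)^{\sigma k}e^{-\lambda N/2}\le(2\sigma k/\lambda)^{\sigma k}$. Decomposing $v\in\cH_\lambda$ along the unit intervals of the spectrum of $B$, we obtain
\[
\|D^kv\|\le\sum_{N\ge1}c_2^k(N+k)^{\sigma k}e^{-\lambda(N-1)}\|v\|_\lambda\le C_\lambda\,c_2^k\,(2\sigma k/\lambda)^{\sigma k}\|v\|_\lambda.
\]
This proves the first of the two estimates
\begin{equation}\label{eq:compare}
|v|_{c_3\lambda^{-\sigma}}\le C_\lambda\|v\|_\lambda,\qquad\|v\|_{c_4R^{-1/\sigma}}\le C_R|v|_R.
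\end{equation}
The second follows from \eqref{eq:P2} and Lemma~\ref{lem:tail} with $Q=L^{1/2}$. Together they identify the two direct limits.

Let $\rho'>\rho(h)$. There is a $K_0$ such that $\|e^{t\ad h}\|\le a:=K_0e^{\rho'T}$ whenever $|t|\le T$. Since $X_jU_t=U_t\,dU(e^{-t\ad h}x_j)$, we have $\|D^kU_tv\|\le a^k\|D^kv\|$, and so $|U_tv|_{aR}\le|v|_R$. Combining this with \eqref{eq:compare} gives
\[
\|U_tv\|_{c_5a^{-1/\sigma}\lambda}\le C\|v\|_\lambda\qquad\text{for }|t|\le T,\ 0<\lambda\le1,
\]
with $C$ depending on $T$ and $\lambda$. This is \eqref{eq:tame} with $\alpha=\rho'/\sigma$.
\end{proof}

For the converse we use eigenvectors of $\ad h$, as in \cite[\S7]{BN23}; a related vanishing result for the affine group is in \cite[\S3]{BN25}. Let $0\ne x=x'+ix''\in\g_\C$ satisfy $[h,x]=\nu x$ and $[x',x'']=0$. Joint functional calculus defines
\[
Q_x:=\big(-\partial U(x')^2-\partial U(x'')^2\big)^{1/2},
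\]
and $Q_x\ne0$ because $dU$ is injective. The map $e^{t\ad h}$ transforms the pair $(x',x'')$ by $e^{t\Re\nu}$ times a rotation matrix. Hence
\begin{equation}\label{eq:cov}
U_tQ_xU_{-t}=e^{t\Re\nu}Q_x.
\end{equation}
If $\rho(h)>0$, then any eigenvector $x$ with $|\Re\nu|=\rho(h)$ satisfies $[x',x'']=0$. Otherwise $[x,\bar x]$ would be an eigenvector with eigenvalue $2\Re\nu$.

\begin{lem}\label{lem:vanish}
Let $b\in\R$ with $|b\Re\nu|\ge\pi\sigma$. Then $\cY\cap\cD(e^{-bA})\subseteq\ker Q_x$.
\end{lem}

\begin{proof}
Let $v\in\cY\cap\cD(e^{-bA})$, $r>0$, and $u\in1_{[r,\infty)}(Q_x)\cH$. The function $f(z):=\la u,e^{izA}v\ra$ is bounded and lies in $\cO_\partial(\cS_b,\C)$. By \eqref{eq:cov}, $U_{-t}u$ lies in the spectral subspace of $Q_x$ for $[re^{t\Re\nu},\infty)$. Lemma~\ref{lem:tail} thus gives $C,\delta>0$ with
\[
|f(t)|=|\la U_{-t}u,v\ra|\le C\exp\big(-\delta e^{t\Re\nu/\sigma}\big)\qquad\text{for }t\in\R.
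\]
As $|\Re\nu|/\sigma\ge\pi/|b|$, (S2) implies $f=0$. So $v\perp1_{[r,\infty)}(Q_x)\cH$ for every $r>0$.
\end{proof}

\begin{theorem}\label{thm:gevrey}
On the space $\cY$ of Gevrey vectors of order $\sigma\ge1$, the operator $U_z$ is closed for every $z\in\C$, and the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $|\Im z|\,\rho(h)<\pi\sigma$.
\item Duality holds at $z$.
\item $\cD(U_z)$ is dense in $\cH$.
\end{enumerate}
\end{theorem}

\begin{proof}
Closedness and (a)$\Rightarrow$(b) follow from Theorem~\ref{thm:scale} and Lemma~\ref{lem:gevrey}. As $\cY\to\cH$ is continuous with dense range, (b) implies (c). If (a) fails, choose $x$ with $|\Re\nu|=\rho(h)$. By Lemma~\ref{lem:vanish}, $\cD(U_z)$ is contained in the proper closed subspace $\ker Q_x$ of $\cH$.
\end{proof}

In particular, the strict inequality in Theorem~\ref{thm:scale}(ii) cannot be relaxed to $|\Im z|\,\alpha(U)\le\pi$.

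\section{Applications to standard subspaces}\label{S7}

We keep the setting of Section~\ref{S6}. Let $J$ be a conjugation on $\cH$ that commutes with all $U_t$ and restricts to a continuous map of $\cY$ into itself. The last condition holds whenever $JU(\exp x)J=U(\exp\theta x)$ for an automorphism $\theta$ of $\g$, since then $\|D^kJv\|\le\|\theta\|^k\|D^kv\|$. Put
\[
\Delta:=e^{2\pi i\partial U(h)}=e^{-2\pi A},\qquad\sV:=\ker(\Delta^{1/2}-J).
\]
Then $\sV$ is a standard subspace, and $\{w\in\cH:\Im\la w,\sV\ra=\{0\}\}=J\sV$ (\cite[\S3]{NO17}). The extension of $U_t$ to $\cY^\sharp\supseteq\cH$ is $V_{-t}$. The KMS subspaces in the sense of \cite{BN23} are therefore
\[
\cY_\KMS=\ker(U_{i\pi}-J),\qquad\cY^\sharp_\KMS=\ker(V_{-i\pi}-J^\sharp)\supseteq\sV.
\]

\begin{theorem}\label{thm:kms}
For the space $\cY$ of Gevrey vectors of order $\sigma\ge1$:
\begin{enumerate}[\rm(i)]
\item $\sV$ is weak-$*$ dense in $\cY^\sharp_\KMS$.
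\item $\cY^\sharp_\KMS$ is weak-$*$ closed if and only if $\sigma>\rho(h)$.
\item If $\sigma>\rho(h)$, then $\cY^\sharp_\KMS\cap\cH=\sV$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Bipolar Theorem, the weak-$*$ closure of $\sV$ is
\begin{equation}\label{eq:closure}
\overline\sV=\{\eta\in\cY^\sharp:\la w,\eta\ra\in\R\text{ for all }w\in\cY\cap J\sV\}.
\end{equation}

(i) Let $w\in\cY\cap J\sV$. Then $Jw\in\cY$ and $\Delta^{1/2}Jw=w\in\cY$. So $U_{i\pi}Jw=w$ by Theorem~\ref{thm:scale}(i). For $\eta\in\cY^\sharp_\KMS$, \eqref{eq:easy} gives
\[
\la w,\eta\ra=\la Jw,V_{-i\pi}\eta\ra=\la Jw,J^\sharp\eta\ra=\overline{\la w,\eta\ra}.
\]
Hence $\eta\in\overline\sV$.

(ii) If $\sigma>\rho(h)$, apply Theorem~\ref{thm:gevrey} and Remark~\ref{rem:kms} with $z=i\pi$. If $\sigma\le\rho(h)$, choose $x$ with $|\Re\nu|=\rho(h)$. Since $J\sV\subseteq\cD(e^{\pi A})$, Lemma~\ref{lem:vanish} gives $\cY\cap J\sV\subseteq\ker Q_x$. By \eqref{eq:closure}, $\overline\sV$ contains the non-zero complex subspace $(\ker Q_x)^\perp$ of $\cH$. But $\cY^\sharp_\KMS$ contains no complex line, because $V_{-i\pi}$ is linear while $J^\sharp$ is antilinear and injective. As $\cY^\sharp_\KMS\supseteq\sV$, it is not closed.

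(iii) By Theorem~\ref{thm:gevrey}, the $U_t$-invariant subspace $\cD:=\cD(U_{i\pi})$ of $\cD(\Delta^{1/2})$ is dense in $\cH$. The closure of $(1+\Delta)^{1/2}\cD$ is invariant under all $U_t$, hence under $(1+\Delta)^{-1/2}$. It thus contains $\cD$ and equals $\cH$. So $\cD$ is a core for $\Delta^{1/2}$. For $\eta\in\cY^\sharp_\KMS\cap\cH$, \eqref{eq:easy} gives $\la\Delta^{1/2}y,\eta\ra=\la y,J\eta\ra$ for all $y\in\cD$. By selfadjointness, $\Delta^{1/2}\eta=J\eta$.
\end{proof}

Finally we obtain the two statements asked for in \cite[Problem~7.13]{BN23}.

\begin{cor}\label{cor:problem}
For $\sigma=1$ we have $\sV\cap\cH^\omega=(\cH^\omega)_\KMS$. This space is contained in $\ker\partial U(x)$ for every $x\in\g$ with $[h,x]=\pm x$. In particular, $\sV\cap\cH^\omega=\{0\}$ if these kernels intersect trivially.
\end{cor}

\begin{proof}
The equality follows from Theorem~\ref{thm:scale}(i) with $z=i\pi$, because $J$ preserves $\cH^\omega$. The inclusion is Lemma~\ref{lem:vanish} with $b=\pi$, $\nu=\pm1$ and $x''=0$.
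\end{proof}

\end{document}
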